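# On the Noncoherent Capacity of Low-Rank MIMO Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** The pre-log of a noncoherent block-fading MIMO channel is known when the channel matrix has finite differential entropy. Channels with few propagation paths fall outside this class, because their law is concentrated on a thin set of low-rank matrices. Their pre-log was recently found for linear arrays and independent blocks, and the converse for other arrays was left open. We consider arbitrary fading laws with arbitrary memory. For coherence times at least twice the rank, and under a mild conditioning assumption, we determine capacity to within a constant. The loss relative to the coherent case is the information needed to describe the channel seen through the best deterministic precoder, less the information in its column space. We then find the pre-log of multipath channels with arbitrary analytic array responses. In the far field, it depends on the transmit array only through the largest number of collinear antennas.

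## I. Introduction and Summary of Results

When neither end of a fading link has channel state information, the high-SNR capacity depends on the channel law. For independent Rayleigh blocks of length $T$, with $M$ transmit and $N$ receive antennas, the pre-log is $M'(1-M'/T)$, where $M'=\min\{M,N,\lfloor T/2\rfloor\}$ [1]. Ngo, Yang, and Guillaud [2] extended this to all laws with finite power and finite differential entropy. For laws without a density, results are tied to special structures. They include Gaussian single-antenna fading with memory [3], [4], a lower bound for non-Gaussian fading [5], and generic correlated block fading [6].

A channel with few paths shows what is missing. Take five paths and sixteen transmit antennas on a $4\times4$ grid. Each path has an unknown gain and two unknown departure angles. The transmitter can hide one of these angles by using a single row of the grid, but a row carries only four streams. To find the pre-log, one must decide whether some other input, possibly SNR-dependent and nearly rank-deficient, can carry five streams and still hide an angle.

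The closest earlier work is by Xiong, Zhao, Liu, Jin, and Zhang [7]. For linear arrays, $K\ge2$ paths, $T\ge K$, and independent blocks, they prove that the pre-log is $K(1-3/(2T))$. They observe that the arrival angles cost nothing, and that the second singular value of the input governs the visibility of the departure angles. For other arrays they give achievable pre-logs and leave the converse open. They also note that their theorem does not apply when the angles persist over several blocks.

In this paper, we obtain the following results.

- For any fading law of rank $K$ that satisfies a conditioning assumption, with any dependence between blocks, we determine capacity to within a constant when $T\ge2K$. The rank may also be random (Theorem 2).
- For $K$ paths and arbitrary analytic array responses, with angles that persist for $L$ blocks, the pre-log is $K(1-1/T-r_K/(2LT))$. Here $r_K$ is the number of departure parameters per path that no $K$-stream precoder can hide. This holds for all $T\ge2K-1$, and often for all $T\ge K$ (Theorem 9).
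- For far-field arrays and $K\geq 2$, we have $r_K=1$ if some $K$ transmit antennas are collinear, and $r_K=2$ otherwise (Corollary 12). In the example above, with $L=1$, the pre-log is $5(1-2/T)$ for $T\ge7$.

Our method comes from Durisi, Morgenshtern, and Bölcskei [8]. They lower-bound the capacity of underspread channels by a coherent term minus a penalty for learning the channel. They control the penalty by splitting the output into two virtual outputs, one for the dominant part of the channel and one for the leakage. (The underlying chain-rule bound and the treatment of channel errors as noise are older [9], [10].) We take the dominant part to be the precoded channel at the resolution of the noise, and we keep a term that [8] discards. We then use the same splitting in the opposite direction, which gives a matching converse.

*Notation:* $\|\cdot\|$ is the Frobenius norm, $\sigma_1\ge\sigma_2\ge\cdots$ are singular values, $A^*$ is the conjugate transpose, and $A^+$ is the pseudoinverse. We write $h$ for differential entropy, $\mathsf H$ for discrete entropy, and $\jmath=\sqrt{-1}$. The symbols $Z,Z',z$ denote arrays of i.i.d. $\mathcal{CN}(0,1)$ variables, independent of everything else. The set of $M\times k$ matrices with orthonormal columns is $\mathcal V_k$. A symbol without block index stands for the whole sequence, unless we fix a block. The constant $c$ may change from line to line. In Section III it depends only on $M,N,T$. In Section IV it may depend on the channel model, but never on the SNR, the number of blocks, or the input.

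## II. System Model

### A. The Input-Output Relation

We consider the channel

$$Y_b=\sqrt\rho\,H_bX_b+W_b,\qquad b=1,\dots,n, \tag{1}$$

with $H_b\in\mathbb C^{N\times M}$, $X_b\in\mathbb C^{M\times T}$, and i.i.d. $\mathcal{CN}(0,1)$ noise entries. The sequences $X,H,W$ are independent, and $\sum_b\mathbb E\|X_b\|^2\le nT$. The matrices $H_b$ have a common law with $\mathbb E\|H_b\|^2\le1$. Their dependence across blocks is arbitrary.

Let $k_b$ be the rank of $H_b$, and let $P_b$ be the orthogonal projector onto its column space. Let $K\ge1$ be the largest rank that has positive probability, and put $p=\Pr[k_b=K]$ and $\bar k=\mathbb E\,k_b$. Throughout, $T\ge K$ and $\rho\ge1$.

### B. Definition of Capacity

Let

$$C_n(\rho)=\frac1{nT}\sup I(X;Y),$$

with the supremum taken over all admissible input laws. For stationary fading, $nC_n$ is superadditive, and the capacity is $C=\lim_n C_n$. For periodically stationary fading, $n$ runs through multiples of the period.

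### C. A Measure of Channel Uncertainty

For a sequence $A$ of random matrices, put $J(A)=I(A;\sqrt\rho A+Z)$. This is the information in $A$ at resolution $\rho^{-1/2}$. Its growth with $\rho$ is governed by the Rényi information dimension (see, e.g., [11]).

**Definition 1.** The *visible uncertainty* of the channel is

$$U_n(\rho)=\frac1n\Big[\inf_{V\in\mathcal V_K^n}J(HV)-J(P)\Big],$$

where $HV=(H_bV_b)_{b\le n}$. For $V\in\mathcal V_K$, let $\kappa(V)=\mathbb E\log^+\big(1/\sigma_{k_1}(H_1V)\big)$, with the integrand set to zero when $k_1=0$. Put $\kappa=\sup_V\kappa(V)$.

The condition $\kappa<\infty$ says that no $K$-stream precoder makes the channel badly conditioned. It involves the law of one block only. It holds for i.i.d. Rayleigh fading and for the multipath laws of Section IV.

## III. Capacity to Within a Constant

### A. The Main Result

**Theorem 2.** *Assume that $p(T-K)\ge K$. For constant rank, this reads $T\ge2K$. Then, for every $n$ and every $\rho\ge1$,*

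$$-c(1+\kappa)\ \le\ C_n(\rho)-\Big(\bar k\log\rho-\frac{U_n(\rho)}T\Big)\ \le\ c .$$

*a) Plan of the proof:* The lower bound uses Gaussian symbols behind a deterministic precoder. For the upper bound, we measure how far each singular value of the input is backed off from full power. A back-off hides part of the channel, but it also shrinks the set of possible outputs. We show that the second effect outweighs the first.

*b) Remarks:* For stationary fading, both terms of $nU_n$ are subadditive, so the theorem passes to $C$. For independent blocks, $U_n=U_1$. If $M=K$, the infimum disappears. Some condition on $T$ is necessary. For i.i.d. Rayleigh fading with $M=N=K$, we have $U_n=K^2\log\rho+O(1)$, whereas the pre-log exceeds $K(1-K/T)$ when $T\le2K-2$ [1], [2].

### B. Three Elementary Estimates

**Lemma 3.** *Let $\zeta\in\mathbb C^d$ have a density. Let $\nu\ge0$ be measurable and positively homogeneous of degree one, and let $\{\nu\le1\}$ have volume $v\in(0,\infty)$. Then*

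$$h(\zeta)\le\log v+(2d+1)\,\mathbb E\log(1+\nu(\zeta)).$$

*Proof.* The function $(1+\nu)^{-2d-1}/v$ is a probability density, since $\int_0^\infty 2d\,t^{2d-1}(1+t)^{-2d-1}dt=1$. The claim is the nonnegativity of relative entropy with respect to it. ∎

We use the lemma conditionally. Both $\nu$ and an estimate subtracted from $\zeta$ may then depend on the conditioning variables. Bounds of this kind belong to the duality method [12].

**Lemma 4.** *Let $A$ have rank $k\ge1$ and column projector $P$. Let $\hat P$ project onto $k$ dominant left singular vectors of $A+E$. Then $\|P-\hat P\|\le3\|E\|/\sigma_k(A)$.*

*Proof.* By optimality of $\hat P$, we have $\|(I-\hat P)(A+E)\|\le\|(I-P)(A+E)\|\le\|E\|$. Hence $\|(I-\hat P)A\|\le2\|E\|$. Now use $P=AA^+$ and $\|P-\hat P\|^2=2\|(I-\hat P)P\|^2$. ∎

When $k=0$, we set $\hat P=0$.

**Lemma 5.** *For $k\le T$, the set of complex $k\times T$ matrices with $\sigma_i^2\le t_i$ for all $i$ has volume at most $c\prod_{i\le k}t_i^{T+k+1-2i}$.*

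*Proof.* In the ordered variables $\lambda_i=\sigma_i^2$, Lebesgue measure has density proportional to $\prod_i\lambda_i^{T-k}\prod_{i<j}(\lambda_i-\lambda_j)^2$ [1, App. A]. As in [2], we bound this by $\prod_i\lambda_i^{T+k-2i}$, and then integrate. ∎

### C. The Capacity Lower Bound

**Lemma 6.** *For every $V\in\mathcal V_K^n$,*

$$nTC_n\ge nT\bar k\log\rho-J(HV)+J(P)-c\sum_b(1+\kappa(V_b)).$$

*Proof.* We may assume that every $\kappa(V_b)$ is finite. Take $X_b=V_bS_b$, where $S_b$ is $K\times T$ with i.i.d. $\mathcal{CN}(0,1/K)$ entries. Since $S$ and $H$ are independent,

$$I(S;Y)=I(S;Y|H)-I(H;Y|S)+I(H;Y). \tag{2}$$

The bound in [8] keeps the first two terms. We need all three.

The first term equals $T\sum_b\mathbb E\log\det(I+\rho H_bV_bV_b^*H_b^*/K)$. This is at least $nT\bar k\log\rho-c\sum_b(1+\kappa(V_b))$.

For the second term, introduce the virtual output $G_b=\sqrt\rho H_bV_b+Z_b$. Then

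$$Y_b=G_bS_b+(W_b-Z_bS_b),$$

and the leakage in parentheses has bounded power. Therefore

$$I(H;Y|S)\le I(H;G)+h(Y|G,S)-h(W)\le J(HV)+cn .$$

For the third term, let $\tilde P_b=\sqrt\rho P_b+Z'_b$. By data processing,

$$I(H;Y)\ge I(\tilde P;Y)=J(P)+h(Z')-h(\tilde P|Y).$$

The matrix $H_bV_bS_b$ almost surely has the same column space as $H_b$. By Lemma 4, there is an estimate $\hat P_b$, computed from $(Y_b,k_b)$, with

$$\|\tilde P_b-\sqrt\rho\hat P_b\|\le\|Z'_b\|+\frac{3\|W_b\|}{\sigma_{k_b}(H_bV_b)\,\sigma_K(S_b)} .$$

Since $\mathbb E\log^+(1/\sigma_K(S_b))<\infty$, Lemma 3 gives

$$h(\tilde P|Y)\le\sum_b\big[\mathsf H(k_b)+h(\tilde P_b|Y_b,k_b)\big]\le c\sum_b(1+\kappa(V_b)).$$

Substituting the three bounds in (2) proves the lemma. ∎

### D. The Capacity Upper Bound

Fix any admissible input law. Let $s_{b,1}\ge\dots\ge s_{b,K}$ be the $K$ largest singular values of $X_b$. Choose orthonormal singular vectors with $X_be_{b,i}=s_{b,i}v_{b,i}$. Define the integer *back-offs*

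$$\delta_{b,i}=\big\lfloor\min\{\log\rho,\ \log^+(1/s_{b,i}^2)\}\big\rfloor .$$

They satisfy $0\le\delta_{b,1}\le\dots\le\delta_{b,K}\le\log\rho$, and we write $\delta_b$ for their vector. We give the receiver the side information $D_b=(k_b,\tilde P_b)$.

**Lemma 7.** *Let $a_i=\mathbb E[(T+k_1+1-2i)\mathbb 1\{k_1\ge i\}]$. Then*

$$I(X;Y)\le nT\bar k\log\rho+\sum_b\Big[\mathsf H(\delta_b)-\sum_{i\le K}a_i\,\mathbb E\delta_{b,i}\Big]-I(H;Y|X,D)+cn .$$

*Proof.* Since $D$ is independent of $X$,

$$I(X;Y)\le I(X;Y|D)=h(Y|D)-h(W)-I(H;Y|X,D).$$

Moreover, $h(Y|D)\le\sum_b[\mathsf H(\delta_b)+h(Y_b|D_b,\delta_b)]$.

Fix a block and drop its index. Lemma 4, applied to $\tilde P=\sqrt\rho P+Z'$, gives a rank-$k$ projector $\hat P$ that is a function of $D$ and satisfies

$$\sqrt\rho\,\|P-\hat P\|\le3\|Z'\|. \tag{3}$$

Choose a unitary matrix $[Q\ \,Q_\perp]$, also a function of $D$, with $QQ^*=\hat P$. By (3),

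$$\|Q_\perp^*Y\|\le3\|Z'\|\|H\|\|X\|+\|W\|.$$

Put $t_i=\rho e^{-\delta_i}$. Then $t_i\ge1$ and $\rho s_i^2\le(1+\|X\|)^2t_i$. Since $\sigma_i(Q^*Y)\le\sqrt\rho\|H\|s_i+\|W\|$, we obtain

$$\nu(Q^*Y):=\max_{i\le k}\frac{\sigma_i(Q^*Y)}{\sqrt{t_i}}\le\|H\|(1+\|X\|)+\|W\| .$$

Apply Lemma 3 to $Q_\perp^*Y$ with the norm. Apply it to $Q^*Y$ with this $\nu$, using Lemma 5 for the volume. This gives

$$h(Y|D,\delta)\le\mathbb E\sum_{i\le k}(T+k+1-2i)(\log\rho-\delta_i)+c+c\,\mathbb E\log(1+\|X\|).$$

The coefficients $T+k+1-2i$ sum to $kT$, and $k$ is independent of $\delta$. By Jensen's inequality and the power constraint, the last term sums over the blocks to at most $cn$. ∎

*Proof of Theorem 2.* The lower bound follows from Lemma 6. For the upper bound, we must show that the penalty $I(H;Y|X,D)$ is large for every input.

Let $V_b=[v_{b,1}\cdots v_{b,K}]$, which is a function of $X_b$, and form the virtual output $G_b=\sqrt\rho H_bV_b+Z_b$. Since $X$ and $H$ are independent,

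$$\inf_VJ(HV)\le I(H;G|X)\le I(H;D)+I(H;Y|X,D)+I(H;G|X,Y,D). \tag{4}$$

The first term on the right is at most $J(P)+n\log(K+1)$. The last equals $h(G|X,Y,D)-h(Z)$, and we bound it column by column.

Fix a block, and consider the column $G^{(i)}=\sqrt\rho Hv_i+z$. By (3),

$$\|Q_\perp^*G^{(i)}\|\le3\|Z'\|\|H\|+\|z\|.$$

Estimate $Q^*G^{(i)}\in\mathbb C^k$ by $Q^*Ye_i/s_i$ if $\rho s_i^2\ge1$, and by zero otherwise. In the first case, the error is at most $\|z\|+\|W\|/s_i$. In the second, it is at most $\|z\|+\sqrt\rho\|H\|$. By the definition of $\delta_i$, the error is in both cases at most

$$e^{(\delta_i+1)/2}\big(\|z\|+\|W\|+\|H\|\big).$$

Lemma 3 now gives $h(G^{(i)}|X,Y,D)\le\bar k\,\mathbb E\delta_i+c$. Returning to the full sequences, we conclude from (4) that

$$I(H;Y|X,D)\ge nU_n-\bar k\sum_{b,i}\mathbb E\delta_{b,i}-cn .$$

Insert this in Lemma 7. The term $\mathbb E\delta_{b,i}$ then has coefficient $-(a_i-\bar k)$. Our assumption implies $T\ge2K$, so

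$$\begin{aligned}a_i-\bar k&=\mathbb E\big[(T+1-2i)\mathbb 1\{k_1\ge i\}-k_1\mathbb 1\{k_1<i\}\big]\\&\ge p(T+1-2K)-(1-p)(K-1)\\&=p(T-K)-(K-1)\ \ge\ 1 .\end{aligned}$$

For a random variable $\eta$ with values in a countable set $\mathcal A$, and for any weight $w$, Gibbs' inequality gives

$$\mathsf H(\eta)-w\,\mathbb E\eta\le\log\sum_{x\in\mathcal A}e^{-wx}. \tag{5}$$

Hence $\mathsf H(\delta_b)-\sum_i\mathbb E\delta_{b,i}\le c$. It follows that $I(X;Y)\le n(T\bar k\log\rho-U_n+c)$. ∎

### E. Sensitivity to Diffuse Scattering

Exact low rank cannot be verified by measurement. As with the leakage parameter in [8], a small violation matters only beyond a corresponding SNR.

**Lemma 8.** *Let $H'_b=H_b+E_b$, with $\mathbb E\|E_b\|^2\le\epsilon$ and arbitrary dependence between $E$ and $H$. Then the two channels satisfy $|C'_n-C_n|\le N\log(2+\rho\epsilon/N)$.*

*Proof.* Drive both channels with the same input and independent noises. Then

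$$I(X;Y')-I(X;Y)\le I(X;Y'|Y)\le h(Y'-Y)-h(W').$$

The entries of $Y'-Y$ have average power at most $2+\rho\epsilon/N$, which bounds $C_n'-C_n$. The other direction is symmetric. ∎

All constant-gap results in this paper thus hold for the perturbed channel when $1\le\rho\le1/\epsilon$, with constants that do not depend on $\epsilon$.

## IV. Channels with Few Propagation Paths

### A. The Pre-Log for General Arrays

Let

$$H_b=\sum_{l=1}^Kg_{b,l}\,a_R(\xi_l)\,a_T(u_l)^*=A_R\,\mathrm{diag}(g_b)\,A_T^*, \tag{6}$$

with $M,N\ge K$. We make three assumptions.

1. The gains $g_{b,l}$ are i.i.d. $\mathcal{CN}(0,1)$.
2. The departure parameters $u_l$ and arrival parameters $\xi_l$ are independent of each other and of the gains. They have bounded densities on compact boxes. They stay fixed during a *frame* of $L$ blocks and are redrawn independently for each frame.
3. The responses $a_T$ and $a_R$ are real-analytic on connected neighborhoods of these boxes. Each has linearly independent components, and they are scaled so that $\mathbb E\|H_b\|^2\le1$.

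This model covers planar, volumetric, and near-field arrays with finitely many elements.

For a nonzero analytic vector function $f$, let $\mathrm{rk}(f)$ be the maximal real Jacobian rank of the map $u\mapsto\mathbb Cf(u)$ into projective space. Define

$$r_k=\min_{V\in\mathcal V_k}\mathrm{rk}(V^*a_T),\qquad q=\mathrm{rk}(a_R).$$

Adding a column to $V$ adds one complex ratio. Hence $r_1=0$ and $r_k\le r_{k+1}\le r_k+2$.

**Theorem 9.** *Let $T\ge K$ and $N\ge K+q$. Assume that*

$$2L(K-k)(T-k)\ge K(r_K-r_k)\qquad\text{for }1\le k<K. \tag{7}$$

*Then, as $\rho\to\infty$,*

$$C(\rho)=K\Big(1-\frac1T-\frac{r_K}{2LT}\Big)\log\rho+O(\log\log\rho).$$

*The remainder is $O(1)$ if $T\ge2$ and all inequalities in (7) are strict.*

*Remarks:* Since $r_K-r_k\le2(K-k)$, condition (7) holds for every array when $T\ge2K-1$, and it holds strictly when $T\ge2K$. For linear arrays and $L=1$, we recover the theorem of [7] over its whole range of $T$. For $L=1$, achievable pre-logs of this form appear in [7]. The general converse, the case $L>1$, and the bounds on the remainder are new.

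### B. Information Carried by an Analytic Map

We use three standard facts. Let $\mathcal E$ be a finite-dimensional space of analytic functions on a connected neighborhood of a compact box $\Theta\subset\mathbb R^d$.

**(A)** The integral $\int_\Theta\log^+(1/|f|)$ is bounded uniformly over $f\in\mathcal E$ with $\max_\Theta|f|=1$.

Indeed, at each point some directional derivative of $f$, of some order $j$, is nonzero. It stays bounded away from zero for nearby points and functions. If $j\ge1$, the set $\{|f|\le\varepsilon\}$ then has length $O(\varepsilon^{1/j})$ along that direction [13]. Fubini's theorem and compactness give the claim.

**(B)** The number of isolated solutions in $\Theta$ of $f_1=\dots=f_d=0$ is bounded uniformly over real $f_i\in\mathcal E$. This follows from Gabrielov's uniform bound on the number of components of subanalytic fibers [14, Th. 3.14].

**(C)** The image of $\Theta$ under an analytic map of rank at most $r$ can be covered by $O(\varepsilon^{-r})$ balls of radius $\varepsilon\le1$ [15, Ch. 5].

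The next lemma is a uniform, multiresolution version of the change-of-variables argument in [6].

**Lemma 10.** *Let $\theta$ have a bounded density on $\Theta$. Let $\Psi=\Phi/\phi$, where $\phi\not\equiv0$ is a fixed real analytic function, and $\Phi$ ranges over a compact subset of a finite-dimensional space of analytic maps into $\mathbb C^\mu$. Assume that $\mathbb E\|\Psi(\theta)\|^2<\infty$.*

*Let $0=\varrho_0\le\dots\le\varrho_\mu$ be integers such that, for every $\Phi$ and every $i$, the first $i$ components of $\Psi$ have real rank at least $\varrho_i$ somewhere. Then, for all $\gamma_1\ge\dots\ge\gamma_\mu\ge0$,*

$$I\big(\theta;(\sqrt{\gamma_i}\,\Psi_i(\theta)+z_i)_{i\le\mu}\big)\ge\frac12\sum_i(\varrho_i-\varrho_{i-1})\log^+\gamma_i-c,$$

*where $c$ depends on neither $\Phi$ nor the $\gamma_i$.*

*Proof.* Discard the components with $\gamma_i<1$; there are only finitely many ways in which this can occur. By compactness, it suffices to treat $\Phi$ near a fixed $\Phi_0$.

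By analyticity, all rank conditions for $\Phi_0$ hold at a common point. At that point, successively select real or imaginary parts of components so that their gradients are independent. At step $i$, take $\varrho_i-\varrho_{i-1}$ new ones from among the first $i$ components. Call the selected vector $\psi$. Append coordinates $\theta'$ of $\theta$ so that $\Xi=(\psi,\theta')$ has a nonzero Jacobian determinant there.

This determinant is an analytic function divided by a power of $\phi$. For $\Phi$ near $\Phi_0$, the numerator lies in a fixed finite-dimensional space and has norm bounded below. By (A), $\mathbb E\log|\det D\Xi|\ge-c$.

After clearing denominators, (B) shows that $\Xi$ is at most $c$-to-one where $\phi\,\det D\Xi\ne0$. Split this set into at most $c$ Borel pieces on which $\Xi$ is injective, and condition on the piece. This gives

$$h(\Xi)\ge h(\theta)+\mathbb E\log|\det D\Xi|-\log c\ge-c .$$

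Since $\theta'$ is bounded, $h(\psi)\ge-c$.

Keep only the observations of $\psi$. Their mutual information with $\theta$ is at least the entropy of their noiseless part minus that of the noise. A coordinate selected at step $i$ is scaled by at least $\sqrt{\gamma_i}$, and the claim follows. ∎

### C. Proof of Theorem 9

For every $V\in\mathcal V_K$, the components of $V^*a_T$ are linearly independent. Hence $\det(A_T^*V)$ is a nonzero analytic function, and so is $\det(A_R^*A_R)$. It follows that $H_b$ has rank $K$ almost surely, and that $P_b$ projects onto the column space of $A_R$. Fact (A) and compactness of $\mathcal V_K$ give

$$\mathbb E\log^+(1/\sigma_K(A_R))<\infty,\qquad\kappa<\infty .$$

Put $\chi_0=0$ and, for $1\le k\le K$,

$$\chi_k=k(T+K-k)-K\Big(1+\frac{r_k}{2L}\Big).$$

The claimed pre-log is $\chi_K/T$. Condition (7) says that $\chi_K\ge\chi_k$ for $1\le k<K$. Also, $\chi_K\ge\chi_1=T-1\ge\chi_0$.

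*a) Converse:* Let $F$ collect the gains and departure parameters. It is independent of $(X,D,\xi)$, so

$$I(H;Y|X,D)\ge I(F;Y|X,\xi).$$

Given $X$ and $\xi$, the frames are independent. Consider one frame, and put $\sigma=\sigma_K(A_R)$. Multiply each $Y_b$ by $\sigma A_R^+$. The noise covariance is then at most the identity, so we can make the noise white by adding independent noise. The $K$ rows now form independent channels, one for each path.

Fix a path and project its row onto the vectors $e_{b,i}$. This gives observations $y_b$ with entries

$$\sqrt{\gamma_{b,i}}\;g_b\,a_T(u)^*v_{b,i}+z_{b,i},\qquad\gamma_{b,i}=\rho\sigma^2s_{b,i}^2,\quad i\le K .$$

For any block $b'$ of the frame, the chain rule yields

$$I(u,g;y)\ge I(u,g_{b'};y_{b'})+\sum_{b\ne b'}I(g_b;y_b|u). \tag{8}$$

Each term of the sum is at least $\mathbb E\log(1+\gamma_{b,1}|a_T(u)^*v_{b,1}|^2)$. By (A), this is at least $\log^+\gamma_{b,1}-c$.

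For the first term of (8), write $g_{b'}=e^{\jmath\alpha}t/(1-t)$. Then $(t,\alpha,u)$ has a bounded density on a compact box. The first $i$ components of $g_{b'}\,a_T(u)^*[v_{b',1}\cdots v_{b',K}]$ have maximal rank at least $2+r_i$. Lemma 10 applies uniformly over $\mathcal V_K$ and gives

$$I(u,g_{b'};y_{b'})\ge\log^+\gamma_{b',1}+\frac12\sum_{i=2}^K(r_i-r_{i-1})\log^+\gamma_{b',i}-c .$$

Average (8) over the $L$ choices of $b'$, and sum over paths and frames. By the definition of the back-offs,

$$\log^+\gamma_{b,i}\ge\log\rho-\delta_{b,i}-1-2\log^+(1/\sigma).$$

With $\beta_1=1$ and $\beta_i=(r_i-r_{i-1})/(2L)$ for $i\ge2$, we obtain

$$I(H;Y|X,D)\ge K\sum_{b,i}\beta_i(\log\rho-\mathbb E\delta_{b,i})-cn .$$

Insert this in Lemma 7, where now $a_i=T+K+1-2i$. Observe that $a_i-K\beta_i=\chi_i-\chi_{i-1}$. Put $\delta_{b,0}=0$ and $\eta_{b,k}=\delta_{b,k+1}-\delta_{b,k}$. Summation by parts gives

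$$I(X;Y)\le n\chi_K\log\rho+\sum_b\sum_{k=0}^{K-1}\big[\mathsf H(\eta_{b,k})-(\chi_K-\chi_k)\,\mathbb E\eta_{b,k}\big]+cn .$$

Each $\eta_{b,k}$ is an integer in $[0,\log\rho]$. By (5), each bracket is at most $\log(1+\log\rho)$. It is bounded by a constant when $\chi_K>\chi_k$. This proves the upper bound, with both forms of the remainder.

*b) Achievability:* In every block, use one precoder $V$ that attains $r_K$. By Lemma 6, it suffices to prove the following two bounds for a single frame:

$$J(HV)\le\tfrac12K(2L+r_K+q)\log\rho+c,\qquad J(P)\ge\tfrac12Kq\log\rho-c. \tag{9}$$

The contribution of one path to $HV$ is determined by $L$ complex scalars and the two projective points $\mathbb Ca_R(\xi_l)$ and $\mathbb CV^*a_T(u_l)$. The map from the parameters to $HV$ therefore has rank at most $r=K(2L+r_K+q)$.

Let $\Lambda=\lceil\max|g_{b,l}|\rceil$. Then $HV/\Lambda$ lies in the image of a fixed compact box. Cover this image as in (C), with radius $1/(\Lambda\sqrt\rho)$. The pair consisting of $\Lambda$ and the index of a covering ball has entropy at most $\frac r2\log\rho+c$. It determines $\sqrt\rho HV$ up to an error of norm one. This proves the first bound in (9).

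For the second bound, we show that $\xi\mapsto P$ has rank at least $Kq$. Let $\mathcal S_l$ be the complex span of $a_R$ and its first partial derivatives at $\xi_l$. Then $\dim\mathcal S_l\le1+q$. The values of $a_R$ span $\mathbb C^N$, and $N\ge K+q$. Hence, for almost every $\xi$ and every $l$, the other $K-1$ columns of $A_R$ are independent modulo $\mathcal S_l$.

If $P$ has zero derivative in some direction, then the derivative of each column $a_R(\xi_l)$ lies in the column space of $A_R$. It also lies in $\mathcal S_l$, so it is a multiple of $a_R(\xi_l)$. At a generic point, these conditions define a subspace of directions of real codimension $Kq$. This proves the rank bound.

Finally, $P$ is an analytic map divided by $\det(A_R^*A_R)$. Lemma 10, with all $\gamma_i=\rho$, gives the second bound in (9). ∎

### D. Far-Field Arrays

Let the transmit antennas sit at distinct points $x_1,\dots,x_M\in\mathbb R^3$, measured in wavelengths. Let $a_T(\omega)$ be proportional to $(e^{\jmath2\pi x_i\cdot\omega})_{i\le M}$, where the direction $\omega$ lies on the unit sphere and is parametrized by its two angles. Denote by $m$ the largest number of collinear transmit antennas.

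**Lemma 11.** *The components of $a_T$ are linearly independent. Moreover, $r_k=1$ for $2\le k\le m$, and $r_k=2$ for $m<k\le M$.*

*Proof.* We first show that a finite sum $\sum_x\ell_x(\omega)e^{\jmath2\pi x\cdot\omega}$, with distinct $x$ and nonzero affine coefficients $\ell_x$, cannot vanish on the sphere. Choose orthonormal vectors $\omega_1,\omega_2$ such that the numbers $x\cdot\omega_2$ are distinct and no $\ell_x$ vanishes identically on the great circle through $\omega_1$ and $\omega_2$. Continue this circle analytically to $\omega_1\cosh s-\jmath\,\omega_2\sinh s$. The exponentials then have moduli $e^{2\pi(x\cdot\omega_2)\sinh s}$, while each coefficient is a nonzero combination of $1,e^s,e^{-s}$. As $s\to\infty$, one term dominates all others, so the sum is not identically zero.

Linear independence follows. It implies $r_k\ge1$ for $k\ge2$, and clearly $r_k\le2$. If we select $k$ collinear antennas, all ratios depend on a single direction cosine. Thus $r_k=1$ for $2\le k\le m$.

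Now let $k>m$ and $V\in\mathcal V_k$. We use a leading-term argument. Order the antenna positions by a linear functional that separates them. By Gaussian elimination, the span of the components of $V^*a_T$ has a basis with $k$ distinct leading positions. These positions are not all collinear. Choose three basis functions $f_0,f_1,f_2$, with leading coefficients one, whose leading positions $x'_0,x'_1,x'_2$ are not collinear. Consider

$$\Omega(\omega)=\omega\cdot\big(f_0\,\nabla f_1\times\nabla f_2+f_1\,\nabla f_2\times\nabla f_0+f_2\,\nabla f_0\times\nabla f_1\big).$$

On the sphere, $\Omega/f_0^3$ is the determinant of the tangential derivatives of $(f_1/f_0,\,f_2/f_0)$.

The function $\Omega$ is an exponential sum with linear coefficients. The exponent $x'_0+x'_1+x'_2$ arises only from the three leading terms, and its coefficient is

$$-4\pi^2\,\omega\cdot\big((x'_1-x'_0)\times(x'_2-x'_0)\big)\not\equiv0 .$$

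By the first part of the proof, $\Omega$ does not vanish identically on the sphere. Hence $\mathrm{rk}(V^*a_T)=2$. ∎

**Corollary 12.** *Consider (6) with far-field arrays at both ends and directions that have bounded densities on the sphere. Let $2\le K\le\min\{M,T\}$ and $N\ge K+2$; for a linear receive array, $N\ge K+1$ suffices. Then*

$$\lim_{\rho\to\infty}\frac{C(\rho)}{\log\rho}=\begin{cases}K\Big(1-\dfrac1T-\dfrac1{2LT}\Big),&K\le m,\\[2ex]K\Big(1-\dfrac1T-\dfrac1{LT}\Big),&K>m\ \text{ and }\ 2L(K-m)(T-m)\ge K.\end{cases}$$

*In both cases, Gaussian signaling from $K$ suitably chosen antennas attains the pre-log.*

*Proof.* By Lemma 11, $q\le2$, and $q=1$ for a linear receive array. It remains to check (7).

If $K\le m$, only $k=1$ matters, and $2(K-1)(T-1)\ge K$.

If $K>m$, then $K\ge3$, because $m\ge2$. The case $k=1$ follows from $(K-1)(T-1)\ge K$. The cases $2\le k\le m$ follow from the stated assumption. For $k>m$, the right side of (7) is zero.

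In both cases, a selection of $K$ antennas attains $r_K$. ∎

For an $M_1\times M_2$ grid, $m=\max\{M_1,M_2\}$. The extra condition in the second case holds whenever $T\ge3K/2-1$ or $L\ge K/2$. In this range, a transmit array loses an additional $K/(2LT)$ in pre-log exactly when no line contains $K$ of its antennas, and no input can avoid this loss.

Our results do not determine the pre-log when $T<K$ or when (7) fails. In the latter case, the upper bound is largest for inputs of rank below $K$, and the choice of precoder may itself carry information. Finding the pre-log for these very short blocks remains open.
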